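# A short proof of the $O(\log^2 k)$ bound for $k$-server on HSTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bubeck, Cohen, Lee, Lee and Mądry that the $k$-server problem on every hierarchically separated tree has an $O(\log^2 k)$-competitive randomized algorithm. At each request, our algorithm minimizes one convex function over a box. Its movement bound is immediate from the definition. By duality, its state is always close to the rank probabilities of some random configuration that serves the request. An explicit Lipschitz map turns such a state into a fractional solution, which we then round. The only outside result used is the finite-dimensional minimax theorem.

## 1. Introduction

In the $k$-server problem, $k$ servers occupy points of a metric space, with repetitions allowed. Requests $r_1,r_2,\dots$ arrive online. After seeing $r_t$, the algorithm moves its servers so that one of them is at $r_t$, and pays the total distance moved. The request sequence is fixed independently of the algorithm's random choices. We write $\mathrm{OPT}$ for the optimal offline cost from the same initial configuration.

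A hierarchically separated tree (HST) metric is a finite ultrametric: $d(a,c)\le\max\{d(a,b),d(b,c)\}$. We use no other property of HSTs.

**Theorem.** For every $k\ge1$, every HST metric and every initial configuration, there is a randomized online algorithm whose expected cost on every finite request sequence is at most
$$4096\,\log_2(4k)\,\ln(10k+1)\cdot \mathrm{OPT}.$$

This is the main theorem of [4] (Theorem 1.1 there), with an explicit constant and no additive term.

### Previous results and proofs

Building on Coté, Meyerson and Poplawski [6], Bansal, Buchbinder, Mądry and Naor [1] obtained a ratio polylogarithmic in $k$ and the number of points. We know of three routes to the bound $O(\log^2k)$.

* **Bubeck, Cohen, Lee, Lee and Mądry [4]** run continuous mirror descent in an assignment polytope with exponentially many constraints. They need an existence theory for differential inclusions, structural lemmas on tight constraints and their multipliers, and a second potential function measuring weighted depth. They import the rounding from [1].
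* **Buchbinder, Gupta, Molinaro and Naor [2]** replace the continuous dynamics by Bregman projections. They keep the polytope and the analysis of its multipliers, and import the rounding from [1, 4]. Coester and Cosson [5] build on this algorithm to obtain polynomial running time.
* **A recent OpenAI preprint [7]** proves $O(\log^2k)$ on all metric spaces, matching the lower bound of [3]. Its tree allocation theorem is stronger than the bound proved here, since it loses only one logarithm. That theorem takes three sections and assumes a known input distribution. An algorithm is then obtained by rounding, minimax over policies, and compactness.

### What is new

Our contribution is a simpler proof. We do not recover the stronger bounds of [7], and we make no claim about running time. There are two new ingredients.

1. **A one-step min–max update with an $\ell_1$ penalty (Section 3).** The state ranges over a box, with no constraints linking different vertices. The movement bound follows by comparing the update with standing still. The dual optimum is a distribution on configurations. It replaces both the polytope of [2, 4] and the Bayesian posterior of [7].
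2. **A memoryless sharing rule (Section 4).** Each vertex divides its mass among its children by capping their ranks at a common level. A single induction proves feasibility, with no loss depending on the depth. No second potential and no separate rule for a dominant child are needed.

Several ideas are borrowed. Rank coordinates go back to [1, 6]. The shifted multiscale entropy and the extra fraction of a server come from [4]. Superadditive lower bounds built from the rank probabilities of a random configuration, with a coefficient depending logarithmically on size, appear in [7, Section 3], as does inequality (7). A movement penalty is used for a different purpose in [5]. Section 5 is a version of the balanced rounding of [1], which we prove in full.

## 2. Preliminaries

**The tree.** Scale the metric to have diameter at most $1$. For $j=0,\dots,J$, let the vertices of depth $j$ be the classes of the equivalence relation $d(a,b)\le 2^{-j}$, nested by inclusion. Take $J\ge1$ large enough that the leaves are the single points. Call the root $o$, and write $c\prec u$ if $c$ is a child of $u$.

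Put $w_v=2^{-\mathrm{depth}(v)}$, and give the edge above $v\neq o$ length $w_v$. If two distinct leaves have their lowest common ancestor at depth $j$, their original distance lies in $(2^{-j-1},2^{-j}]$ and their tree distance lies in $[2^{-j},2^{1-j})$. Hence $d\le d_{\rm tree}\le4d$. From now on we use the tree metric, at the price of a factor $4$.

**Measures.** A *measure* is a nonnegative vector $z=(z_v)$ with $z_u=\sum_{c\prec u}z_c$ for every internal vertex $u$. Its *mass* is $z_o$. A *configuration* is an integer measure $y$ of mass $k$, so $y_v$ counts the servers below $v$. It *serves* the leaf $r$ if $y_r\ge1$.

For vectors indexed by vertices, or by pairs $(v,i)$, put
$$\|z\|=\sum_{v\ne o}w_v|z_v|,\qquad \|x\|=\sum_{v\ne o}w_v\sum_i|x_{v,i}|.$$
The cheapest way to move from configuration $y$ to configuration $y'$ costs $\|y-y'\|$. Indeed, at least $|y_v-y'_v|$ servers must cross the edge above $v$, and matching servers from the leaves upward achieves this on every edge.

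The geometric decay of the weights is used only through the following lemma.

**Lemma 1.** Let $b,e$ be nonnegative vectors with $b_o=0$. Suppose that for every internal vertex $u$,
$$\sum_{c\prec u}b_c\le b_u+2\sum_{c\prec u}e_c .$$
Then $\|b\|\le4\|e\|$.

*Proof.* Multiply by $w_u/2$, the weight of each child of $u$, and sum over $u$. This gives $\|b\|\le\frac12\|b\|+2\|e\|$. ∎

**Parameters.** Throughout,
$$\delta=\frac1{10k},\qquad \kappa=1+5\delta=1+\frac1{2k},\qquad \varepsilon=\frac1{8\log_2(4k)}\le\frac1{16}.$$

## 3. The state and its update

The state is a point $x=(x_{v,i})$ of the box
$$Q=\{x:\ \delta\le x_{v,i}\le1+\delta\ \text{ for all } v\ne o,\ 1\le i\le 2k\}.$$
Encode a configuration $y$ as the point $\hat y\in Q$ given by
$$\hat y_{v,i}=\delta+\mathbf 1[y_v<i].$$
Then $\|\hat y-\hat y'\|=\|y-y'\|$. For $a,x\in Q$, define the relative entropy
$$D(a,x)=\sum_{v\ne o}w_v\sum_{i=1}^{2k}\Big(a_{v,i}\ln\frac{a_{v,i}}{x_{v,i}}-a_{v,i}+x_{v,i}\Big).$$
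It is nonnegative and vanishes when $a=x$. Its derivative in $a_{v,i}$ is $w_v\ln(a_{v,i}/x_{v,i})$. Since $(1+\delta)/\delta=10k+1$,
$$D(\hat y',x)\le D(\hat y,x)+\ln(10k+1)\,\|y'-y\|. \tag{1}$$

**The update.** Let $y^0$ be the initial configuration, and set $x^0=\hat y^0$. On request $r_t$, put
$$f_t(x,y)=\varepsilon\|x-x^{t-1}\|+D(\hat y,x)-D(\hat y,x^{t-1})$$
and
$$x^t=\operatorname*{argmin}_{x\in Q}\ \max_{y\text{ serves }r_t} f_t(x,y). \tag{2}$$
The maximum is over finitely many configurations, and each $f_t(\cdot,y)$ is continuous and strictly convex. So $x^t$ is well defined.

**Lemma 2 (movement).** $\displaystyle\sum_t\|x^t-x^{t-1}\|\le\varepsilon^{-1}\ln(10k+1)\cdot\mathrm{OPT}$.

*Proof.* Let $y^0,y^1,\dots$ be an optimal offline solution. The choice $x=x^{t-1}$ has value $0$ in (2), so $f_t(x^t,y^t)\le0$. Together with (1), this gives
$$\varepsilon\|x^t-x^{t-1}\|+D(\hat y^t,x^t)\le D(\hat y^{t-1},x^{t-1})+\ln(10k+1)\,\|y^t-y^{t-1}\|.$$
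Sum over $t$, using $D\ge0$ and $D(\hat y^0,x^0)=0$. ∎

Say that $x\in Q$ *fits* a random configuration $Y$ if
$$\big|x_{v,i}-\mathbb E\hat Y_{v,i}\big|\le\varepsilon\,x_{v,i}\qquad\text{for all }v,i.$$
For example, $x^0$ fits the constant configuration $y^0$.

We use the minimax theorem [8] in the following form. If $F(x,\pi)$ is continuous on a product of nonempty compact convex subsets of Euclidean spaces, convex in $x$ and concave in $\pi$, then $\min_x\max_\pi F=\max_\pi\min_xF$.

**Lemma 3 (duality).** For $t\ge1$, the state $x^t$ fits a random configuration that always serves $r_t$.

*Proof.* Apply the minimax theorem to $F(x,\pi)=\mathbb E_{Y\sim\pi}f_t(x,Y)$, where $\pi$ ranges over the distributions on configurations serving $r_t$. We obtain $\pi$ such that
$$\min_{x\in Q}F(x,\pi)=\max_{y\text{ serves }r_t}f_t(x^t,y)\ge F(x^t,\pi).$$
Thus $x^t$ minimizes $F(\cdot,\pi)$ over $Q$.

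Let $Y\sim\pi$, fix $(v,i)$, and put $p=\mathbb E\hat Y_{v,i}\in[\delta,1+\delta]$. As a function of the single coordinate $s=x_{v,i}$, the function $F(\cdot,\pi)$ is a constant plus
$$w_v\big(\varepsilon|s-x^{t-1}_{v,i}|+s-p\ln s\big).$$
If $|1-p/s|>\varepsilon$, then moving $s$ slightly toward $p$ decreases this expression and stays in the box. Hence $|s-p|\le\varepsilon s$ at $s=x^t_{v,i}$. ∎

These random configurations are used only in the analysis. We need no relation between those at different times.

## 4. From a state to a measure

We now define a map from states $x\in Q$ to measures $z(x)$ of mass $k+\frac12$.

Put $\beta_0=4$, and $\beta_n=\max\{3,\ 4-\log_{4k}n\}$ for $n\ge1$. This sequence is nonincreasing and lies in $[3,4]$. For $1\le m\le2k$ we have $\beta_{2m}=\beta_m-8\varepsilon$. Therefore
$$\beta_n\le(1-2\varepsilon)\beta_m\qquad\text{whenever }1\le m\le2k\text{ and }n\ge2m. \tag{3}$$

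For $v\ne o$, let $S_v(n)=\sum_{i=1}^nx_{v,i}$. The *demand of $v$ at level $h$* is
$$A_v(h)=\max_{n\in\{0,\dots,h\}}\big(\kappa n-\beta_nS_v(n)\big),\qquad h=0,1,\dots,2k. \tag{4}$$
Extend $A_v$ to all real $h\ge0$ by linear interpolation on $[0,2k]$, and with slope $1$ beyond $2k$. Then $A_v$ is continuous, nondecreasing and unbounded, and $A_v(0)=0$.

**The sharing rule.** Set $z_o=k+\frac12$ and work down the tree. At an internal vertex $u$, take the least level $h\ge0$ with $\sum_{c\prec u}A_c(h)=z_u$. Set $z_c=A_c(h)$ for each child $c$. The resulting measure is $z(x)$.

To see the idea, suppose $x$ fits $Y$. Then $S_v(n)$ estimates the expected shortfall of $Y_v$ below $n$. So in (4), a vertex asks for about $n$ servers, less a multiple of that shortfall. The estimates have relative error $O(\varepsilon)$, which (3) absorbs whenever $n$ doubles. The common level will supply this doubling wherever it is needed.

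**Lemma 4 (Lipschitz bound).** For all $x,x'\in Q$, we have $\|z(x)-z(x')\|\le16\|x-x'\|$.

*Proof.* Use primes for objects defined from $x'$, and put $e_v=4\sum_i|x_{v,i}-x'_{v,i}|$. By (4), $|A_v(h)-A'_v(h)|\le e_v$ for all $h\geq0$.

Let $h$ and $h'$ be the two levels chosen at an internal vertex $u$. By symmetry, assume $h\le h'$. Every child $c$ then satisfies
$$z_c-z'_c=A_c(h)-A'_c(h')\le A_c(h)-A'_c(h)\le e_c.$$
Consequently,
$$\sum_{c\prec u}|z_c-z'_c|=(z'_u-z_u)+2\sum_{c\prec u}(z_c-z'_c)_+\le|z_u-z'_u|+2\sum_{c\prec u}e_c.$$
Lemma 1 gives $\|z-z'\|\le4\|e\|=16\|x-x'\|$. ∎

**Lemma 5 (feasibility).** Suppose $x$ fits $Y$, and let $z=z(x)$. If $j\ge0$ is an integer and $Y_v\ge j$ with probability one, then $z_v\ge j$.

*Proof.* For every vertex $v$ and integer $n\ge0$, define
$$H_v(n)=\frac{\delta n+\mathbb E(n-Y_v)_+}{1-\varepsilon},\qquad L_v=\max_{n\ge0}\big(\kappa n-\beta_nH_v(n)\big). \tag{5}$$
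The term $n=0$ in this maximum is $0$. The $n$th term is at most $\kappa n-3(n-k)_+$, because $Y_v\le k$. Since $\kappa\le\frac32$, this bound is negative for $n>2k$ and never exceeds $\kappa k$. So the maximum is attained at some $n\le2k$, and $L_v\le \kappa k=k+\frac12$.

We need two properties of $H$. First, for $v\ne o$ and $n\le2k$, the numerator of $H_v(n)$ equals $\sum_{i\le n}\mathbb E\hat Y_{v,i}$. As $x$ fits $Y$, this lies between $(1-\varepsilon)S_v(n)$ and $(1+\varepsilon)S_v(n)$. Hence
$$(1-2\varepsilon)H_v(n)\le S_v(n)\le H_v(n). \tag{6}$$
Second, $Y_u=\sum_{c\prec u}Y_c$ and the positive part is subadditive. So for any integers $n_c\ge0$,
$$H_u\Big(\sum_{c\prec u}n_c\Big)\le\sum_{c\prec u}H_c(n_c). \tag{7}$$

We prove by induction from the root that $z_v\ge L_v$ for all $v$. At the root, $z_o=k+\frac12\ge L_o$. Assume $z_u\ge L_u$, let $h$ be the level chosen at $u$, and fix a child $c$. Let $n_c\le2k$ attain the maximum defining $L_c$.

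*Case 1: $h\ge n_c$.* By (4) and (6),
$$z_c\ge A_c(n_c)\ge\kappa n_c-\beta_{n_c}S_c(n_c)\ge L_c.$$

*Case 2: $h<n_c$.* For each other child $s$ of $u$, there is an integer $0\le n_s\le n_c$ with
$$z_s\le A_s(n_c)=\kappa n_s-\beta_{n_s}S_s(n_s).$$
Put $n=n_c+\sum_{s\ne c}n_s$. Then $n\ge2n_s$ for every $s\ne c$. So (6) and (3) give
$$z_s\le\kappa n_s-\beta_nH_s(n_s).$$
(If $n_s=0$, this just repeats $z_s\le0$.) Also, $\beta_n\le\beta_{n_c}$ gives
$$L_c\le\kappa n_c-\beta_nH_c(n_c).$$
Adding these inequalities and using (7), we obtain
$$L_c+\sum_{s\ne c}z_s\le\kappa n-\beta_nH_u(n)\le L_u\le z_u=z_c+\sum_{s\ne c}z_s.$$
Thus $z_c\ge L_c$, which completes the induction.

Finally, if $Y_v\ge j$ with probability one, then $H_v(j)=\delta j/(1-\varepsilon)$. Therefore
$$z_v\ge L_v\ge\Big(1+5\delta-\frac{4\delta}{1-\varepsilon}\Big)j\ge j.\qquad∎$$

## 5. Rounding

The next lemma rounds a sequence of measures and removes the extra half server at the same time.

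**Lemma 6.** Given measures $z^0,z^1,\dots$ of mass $k+\frac12$ online, one can produce random configurations $C^0,C^1,\dots$ online such that $C^t_v\ge\lfloor z^t_v\rfloor$ always holds for all $v$ and $t$, and
$$\mathbb E\|C^t-C^{t-1}\|\le8\|z^t-z^{t-1}\|.$$

*Proof.* A *step function* is a function on $[0,1)$ that is constant on each piece of a finite partition into half-open intervals. A *rounding* of $a\ge0$ is a step function with integral $a$ and values in $\{\lfloor a\rfloor,\lceil a\rceil\}$. Write $|g|_1=\int_0^1|g|$.

For the current measure $z$, we deterministically maintain a rounding $Z_v$ of each $z_v$, such that $Z_u=\sum_{c\prec u}Z_c$ pointwise. The root function is always $k$ on $[0,\frac12)$ and $k+1$ on $[\frac12,1)$.

When $z$ changes to $z'$, we construct the new functions $Z'_v$ from the root down. Suppose $Z'_u$ is known. We treat the children of $u$ in two steps.

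*Step 1: correct the integrals.* Turn each $Z_c$ into a rounding $W_c$ of $z'_c$ by a monotone change. To increase the integral, add $1$ on part or all of the set where the function is smallest, repeating as needed. To decrease it, subtract $1$ where the function is largest. Then $|W_c-Z_c|_1=|z'_c-z_c|$. The discrepancy $R=\sum_{c\prec u}W_c-Z'_u$ is integer valued, has integral $0$, and satisfies
$$|R|_1\le|Z'_u-Z_u|_1+\sum_{c\prec u}|z'_c-z_c|.$$

*Step 2: remove the discrepancy.* Suppose $R(\omega)>0>R(\omega')$. The values of $Z'_u$ differ by at most $1$, so
$$\sum_{c\prec u}W_c(\omega)\ge Z'_u(\omega)+1\ge Z'_u(\omega')>\sum_{c\prec u}W_c(\omega').$$
Hence some child has $W_c(\omega)=W_c(\omega')+1$. Swap these two values for the first such child in a fixed order. At each of the two points, this changes $W_c$ by $1$ and lowers $|R|$ by $1$.

Perform these swaps in rounds. In each round, match the set of smaller length among $\{R>0\}$ and $\{R<0\}$ into the other by a piecewise translation with finitely many pieces. Then swap at every matched pair. Each $W_c$ remains a rounding of $z'_c$, and the integer $\max R-\min R$ decreases. So $R=0$ after finitely many rounds. Let $Z'_c$ be the final $W_c$.

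The total change in Step 2 is at most the initial value of $|R|_1$. Therefore
$$\sum_{c\prec u}|Z'_c-Z_c|_1\le|Z'_u-Z_u|_1+2\sum_{c\prec u}|z'_c-z_c|.$$
The root function does not change, so Lemma 1 gives
$$\int_0^1\|Z'(\omega)-Z(\omega)\|\,d\omega\le4\|z'-z\|. \tag{8}$$
The initial family $Z^0$ is built by the same two steps, taking all the old functions to be zero.

Finally, draw $\omega$ once, uniformly from $[0,\frac12)$, and output $C^t=Z^t(\omega)$. This is an integer measure of mass exactly $k$, and $C^t_v\ge\lfloor z^t_v\rfloor$. The density of $\omega$ is at most $2$, so (8) gives the cost bound. ∎

## 6. Proof of the theorem

The algorithm computes $x^t$ by (2), sets $z^t=z(x^t)$, and moves to the configuration $C^t$ of Lemma 6.

*It starts correctly.* Since $x^0$ fits $y^0$, Lemma 5 gives $z^0_v\ge y^0_v$, and hence $C^0_v\ge y^0_v$, for all $v$. Both $C^0$ and $y^0$ have mass $k$, so $C^0=y^0$.

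*It serves every request.* Lemmas 3 and 5 give $z^t_{r_t}\ge1$. Hence $C^t_{r_t}\ge1$.

*It is competitive.* By Lemmas 6, 4 and 2, in that order,
$$\mathbb E\sum_t\|C^t-C^{t-1}\|\le8\sum_t\|z^t-z^{t-1}\|\le128\sum_t\|x^t-x^{t-1}\|\le1024\log_2(4k)\ln(10k+1)\cdot\mathrm{OPT}.$$
Returning from the tree metric to the original HST metric costs a factor of at most $4$. ∎
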